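\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Optimal Gevrey normal forms of vector fields\\ near a hyperbolic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Gevrey regularity of the linearization of a smooth $\alpha$-Gevrey vector field, $\alpha>1$, at a hyperbolic fixed point with semisimple linear part. If the small divisors decay at most exponentially, which is weaker than Bruno's condition, a formally linearizable germ has a $\beta$-Gevrey linearization with $\beta=1+\varrho(\alpha-1)$. Here $\varrho$ depends explicitly on the real parts of the eigenvalues. This index is optimal for every saddle. Since $\varrho\geq2$ at a saddle, it corrects earlier statements of linearization without loss. We also treat smaller divisors and resonant normal forms, and we obtain necessary and sufficient conditions for all planar saddles. For formal Gevrey series, in any dimension, the exponential condition is necessary and sufficient for linearization in the same class.
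\end{abstract}

\noindent Keywords: hyperbolic fixed points, linearization, normal forms, small divisors, Gevrey classes.

\section{Introduction}

We consider germs of vector fields of $\R^n$ vanishing at the origin, and we ask how regular a change of coordinates bringing such a germ to normal form can be.

Throughout, $S$ is a linear vector field, identified with its matrix. We assume that it is diagonalizable over $\C$, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$. A {\bf perturbation} of $S$ is a germ, or a formal vector field, of the form $S+O(|x|^2)$. It is a {\bf normal form} if it commutes with $S$. Conjugacies are taken tangent to the identity. This is no restriction, because the linear part of a conjugacy between two perturbations commutes with $S$.

The {\bf divisors of order $k\geq1$} are the numbers $(Q,\lambda)-\lambda_i$ with $Q\in\N^n$, $|Q|=k+1$. We set
\[
\Omega_k:=\max\left(\{1\}\cup\{|\ep|^{-1}:\ \ep\neq0\text{ is a divisor of order}\leq k\}\right).
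\]
The growth of $\Omega_k$ is irrelevant in the smooth category, but it matters in the analytic one.

\begin{theo}[Sternberg, Chen \cite{Ste58,Che63}]
If $S$ is hyperbolic, that is $\re\lambda_i\neq0$ for all $i$, then two formally conjugate smooth perturbations of $S$ are smoothly conjugate.
\end{theo}

\begin{theo}[Siegel, Bruno \cite{Sie42,Bru72}]
Under Bruno's condition
\[
(\omega)\qquad \sum_{p\geq0}2^{-p}\ln\Omega_{2^p}<+\infty,
\]
every formally linearizable analytic perturbation of $S$ is analytically linearizable.
\end{theo}

Gevrey classes lie between these two categories. For formal series, Carletti and Marmi \cite{CM00} and Carletti \cite{Car03} proved that $(\omega)$ gives a linearization in the Gevrey class of the data; see \cite{GM26} for a recent proof in one variable. They also showed that a slow divergence of Bruno's series costs a finite amount of Gevrey regularity. Formal Gevrey normal forms under Siegel's condition were obtained by Iooss and Lombardi \cite{IL05} and by Lombardi and Stolovitch \cite{LS10}, and their index was lowered by Wu \cite{Wu16}. The one-resonant case is studied in \cite{BS07,CS26}.

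The smooth Gevrey problem was taken up by Stolovitch \cite{Sto13}, whose article is our starting point. It states that a formally linearizable hyperbolic $\alpha$-Gevrey germ satisfying $(\omega)$ is $\alpha$-Gevrey linearizable. It also states that Siegel's condition of order $\tau$ gives an $(\alpha+\tau+1)$-Gevrey normalization. P\"oschel \cite{Pos21} stated an ultradifferentiable extension of the first result, for nonresonant maps.

We show that this picture has to be changed in two ways. First, {\bf Bruno's condition is not needed}: an exponential bound on $\Omega_k$ suffices. Second, {\bf a saddle causes a loss of Gevrey regularity which is unrelated to small divisors}, so that the smooth statements just quoted do not hold in general. We compute this loss exactly.

\subsection{Definitions}

For a polynomial map $P$, let $\|P\|$ be the sum of the moduli of all its coefficients. For a smooth map $f$, let $\|f\|_{k,x}$ be the norm of the part of degree $k$ of its Taylor series at $x$.

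\begin{defi}
Let $t\geq0$. A smooth map is {\bf $(1+t)$-Gevrey} if, locally uniformly in $x$, $\|f\|_{k,x}\leq C^{k+1}k^{tk}$ for all $k\geq0$. A formal series is {\bf $t$-Gevrey} if its homogeneous parts satisfy the same bounds. A germ is {\bf flat} if its Taylor series at $0$ vanishes.
\end{defi}

\begin{defi}
Let $\delta,\tau\geq0$. We say that $S$ satisfies $(\bar\omega_\delta)$ if, for some $C$,
\[
(\bar\omega_\delta)\qquad \Omega_k\leq C^kk^{\delta k}\quad\text{for all }k\geq1.
\]
It satisfies {\bf Siegel's condition of order $\tau$} if $\Omega_k\leq Ck^\tau$.
\end{defi}

Condition $(\bar\omega_0)$ appears in \cite{Bru72} as a necessary condition for the analytic problem. It only asks that the terms of the series $(\omega)$ be bounded. For instance, if the denominators of the convergents of $\xi>0$ satisfy $q_{j+1}\asymp e^{q_j}$, then $\lambda=(1,-\xi)$ satisfies $(\bar\omega_0)$ but not $(\omega)$.

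\begin{defi}
A hyperbolic $S$ is a {\bf saddle} if the $\re\lambda_i$ take both signs. We then set
\[
\varrho:=1+\max\left\{\left|\frac{\re\lambda_i}{\re\lambda_j}\right|:\ \re\lambda_i\re\lambda_j<0\right\}\ \geq2.
\]
For a sink or a source we set $\varrho:=1$. For any $S\neq0$ we set
\[
\kappa:=\dim_{\mathbb Q}\Big(\sum_i\mathbb Q\lambda_i\Big)-\dim_{\R}\Big(\sum_i\R\lambda_i\Big)\ \leq n-1.
\]
\end{defi}

\subsection{Statements}

We begin with linearization. Resonances are allowed.

\begin{theo}\label{lin}
Let $\alpha>1$, and let $S$ be hyperbolic and satisfy $(\bar\omega_\delta)$. Set
\[
\gamma:=\alpha+\kappa\delta,\qquad \beta:=1+\varrho(\gamma-1).
\]
Then every formally linearizable smooth $\alpha$-Gevrey perturbation of $S$ has a smooth $\beta$-Gevrey linearization. It can be chosen $\gamma$-Gevrey outside the local stable and unstable manifolds, with a $(\gamma-1)$-Gevrey Taylor series at the origin.
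\end{theo}

The factor $\varrho$ cannot be lowered, whatever the arithmetic of the eigenvalues.

\begin{theo}\label{sharp}
Let $S$ be any saddle and let $\alpha>1$. There is a flat $\alpha$-Gevrey vector field $R$ such that $S+R$ is not $\beta$-Gevrey conjugate to $S$, nor to any other normal form, for any $\beta<1+\varrho(\alpha-1)$.
\end{theo}

\begin{coro}
Let $S$ be a saddle satisfying $(\bar\omega_0)$, and let $\alpha>1$. All formally linearizable $\alpha$-Gevrey perturbations of $S$ are $\beta$-Gevrey linearizable if and only if $\beta\geq1+\varrho(\alpha-1)$.
\end{coro}

For germs which need not be formally linearizable, we prove the following.

\begin{theo}\label{nf}
Let $\alpha\geq1$, and let $S$ be hyperbolic and satisfy Siegel's condition of order $\tau$. Let $p\geq1$ be an integer such that no divisor of order $<p$ vanishes. Set
\[
\beta:=1+\varrho\max\left(\alpha-1,\frac{\tau+1}{p}\right).
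\]
Then every smooth $\alpha$-Gevrey perturbation of $S$ is conjugate to a smooth $\beta$-Gevrey normal form by a smooth $\beta$-Gevrey diffeomorphism.
\end{theo}

By Theorem \ref{sharp}, this index is optimal for every such saddle when $\alpha\geq1+(\tau+1)/p$. In the plane, Theorems \ref{lin} and \ref{nf} give the complete answer.

\begin{theo}\label{plane}
Let $S$ be a saddle of $\R^2$.
\begin{enumerate}
\item Let $\lambda_1/\lambda_2$ be irrational and $\alpha>1$. All $\alpha$-Gevrey perturbations of $S$ are $\beta$-Gevrey linearizable if and only if $\beta=1+\varrho(\alpha-1+\delta)$, where $\delta\geq0$ and $(\bar\omega_\delta)$ holds.
\item Let $\lambda_1/\lambda_2=-q'/q$ in lowest terms and $\alpha\geq1$. All $\alpha$-Gevrey perturbations of $S$ are $\beta$-Gevrey conjugate to normal forms if and only if
$\beta\geq1+\max\big(\varrho(\alpha-1),1/\min(q,q')\big)$.
\end{enumerate}
\end{theo}

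The arithmetic part of Theorem \ref{lin} is the next statement, which needs no hyperbolicity.

\begin{theo}\label{formal}
Let $s>0$ and $\delta\geq0$. Consider formal vector fields with complex coefficients.
\begin{enumerate}
\item If $(\bar\omega_\delta)$ holds, every formally linearizable $s$-Gevrey perturbation $X$ of $S$ has an $(s+\kappa\delta)$-Gevrey linearization, which is real if $X$ is real.
\item If $(\bar\omega_\delta)$ fails, some formally linearizable $s$-Gevrey perturbation of $S$ has no $(s+\delta)$-Gevrey linearization.
\end{enumerate}
In particular, in every dimension, $(\bar\omega_0)$ is necessary and sufficient for formal linearization without loss of Gevrey regularity.
\end{theo}

Carletti and Marmi \cite[\S2.2--2.3]{CM00} asked, for maps of $(\C,0)$, whether their conditions are optimal. They observed that in the class $\bigcap_{s'>s}\{s'\text{-Gevrey series}\}$ the condition of the linear problem suffices. The last assertion of Theorem \ref{formal} gives the same conclusion for vector fields, in each Gevrey class and each dimension. Bounemoura \cite{Bou22} proved a result of this kind on the torus.

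\begin{rem}
Our theorems replace those of \cite{Sto13}, and they cannot contain them. We use the numbering of the arXiv version. By Theorem \ref{sharp}, the case $\beta=\alpha>1$ of \cite[Theorem 1.7]{Sto13} fails for every saddle satisfying $(\omega)$, and \cite[Theorem 1.11]{Sto13} fails when $(\varrho-1)(\alpha-1)>\tau+1$. The gap is in the proof of \cite[Proposition 3.3]{Sto13}. Gevrey bounds for the flow are used there with constants independent of the time $u\in[0,+\infty)$, whereas its derivatives grow exponentially in the unstable directions.

The Gevrey statement without loss in the arXiv version of \cite{Pos21} is also affected. Indeed, if $\Phi$ linearizes the time-one map of a flow $\phi_u$, then $\int_0^1e^{-uS}\Phi\circ\phi_u\,du$ linearizes the flow.
\end{rem}

For $n\geq3$, we do not claim that Theorem \ref{lin} is optimal when $\delta>0$, nor that Theorem \ref{nf} is optimal when $\alpha<1+(\tau+1)/p$.

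\subsection{Idea of the proof}

We keep the plan of \cite{Sto13}: find a formal Gevrey conjugacy, realize it by Bruna's theorem, and remove the flat remainder by the path method of Roussarie \cite{Rou75}.

In the formal step we eliminate one degree at a time by Lie series, as Giorgilli and Marmi \cite{GM10} do for analytic germs. The new point is that a term of order $l$ contributes to the order $m$ only through the part of Bruno's series between the scales $l$ and $m$. The Gevrey weights leave a margin $s\ln(m/l)$ between these scales. A lattice argument shows that this margin absorbs everything except $\kappa$ jumps of $\ln\Omega_k$.

The factor $\varrho$ comes from the integral $\int_0^\infty\phi_u^*R\,du$ which solves the cohomological equation. Let $R$ be flat and $(1+t)$-Gevrey. On an orbit approaching $0$ like $e^{-bu}$, it has size $\exp(-ce^{bu/t})$. Taking $k$ derivatives in a direction expanded at rate $a$ costs $e^{aku}$. The product has integral about $k!^{ta/b}$, so $t$ becomes $t(1+a/b)$.

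Splitting $R$ along two cones makes invariant manifold theory unnecessary for the estimates. For normal forms the cohomological equation is solved twice. We therefore introduce a class which is preserved by its solution, so that the factor $\varrho$ appears only once. The facts on Gevrey functions that we use are collected in Appendix \ref{app}.

\section{Formal Gevrey conjugacy}

We use complex coordinates in which $S$ is diagonal. The component of {\bf order} $k$ of a formal vector field or map $V$ is its homogeneous part $V_k$ of degree $k+1$. We write $[U,V]=DV.U-DU.V$ and $H^*X=(DH)^{-1}X\circ H$. We have
\begin{equation}\label{bracket}
\|DV_k.U_j\|\leq(k+1)\|V_k\|\|U_j\|,\qquad \|[U_j,V_k]\|\leq(j+k+2)\|U_j\|\|V_k\|.
\end{equation}
The monomial $x^Q\partial_{x_i}$ is an eigenvector of $\ad_S$. Its eigenvalue $(Q,\lambda)-\lambda_i$ is its {\bf weight}, and the monomial is resonant if its weight is $0$. The map $H=\Id+h$ satisfies $H^*(S+f)=S+g$ if and only if
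\begin{equation}\label{conj}
[S,h]+g=f\circ H-Dh.g.
\end{equation}

Set $\ell_0:=0$, $\ell_j:=\ln(j^2\Omega_j)$ and $d_j:=\ell_j-\ell_{j-1}\geq0$. For $l,m\geq1$, define
\[
B(l,m):=\sum_{j=1}^m\frac{d_j}{\max(j,l)}.
\]

\begin{prop}\label{lie}
Let $0\leq s\leq t$, and assume that for some $C$,
\begin{equation}\label{twoscales}
s\ln l+B(l,m)\leq t\ln m+C\qquad(1\leq l\leq m).
\end{equation}
Then every formally linearizable $s$-Gevrey perturbation $X$ of $S$ has a $t$-Gevrey linearization, which is real if $X$ is real.
\end{prop}

\begin{proof}
Choose $A$ such that $\|X_k\|\leq(Ak^s)^k$ for $k\geq1$. Put
\[
E_m:=\exp\Big(2\sum_{1\leq j<m}j^{-2}\Big),\qquad r_m(k):=AE_m\max_{1\leq l\leq k}l^se^{B(l,m)}.
\]
The sequence $E_m$ is bounded, and $r_m(k)$ is nondecreasing in $k$. We construct fields $X^m=S+f^m$ conjugate to $X$, with $f^m$ of order $\geq m$ and
\begin{equation}\label{induction}
\|f^m_k\|\leq e^{-\ell_m}r_m(k)^k\qquad(k\geq m).
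\end{equation}
This holds for $X^1=X$, because $kB(k,1)=\ell_1$.

Suppose that $X^m$ is given. It is formally linearizable, so the component of order $m$ of \eqref{conj}, with $g=0$, shows that $f^m_m$ lies in the image of $\ad_S$. Let $Y_m$ be the unique solution of $[S,Y_m]=f^m_m$ in that image. It is real if $X^m$ is real, and
\[
\|Y_m\|\leq\Omega_m\|f^m_m\|\leq m^{-2}r_m(m)^m.
\]
Set $X^{m+1}:=(\exp Y_m)^*X^m$. Then
\[
f^{m+1}=\sum_{j\geq0}\frac1{j!}\ad_{Y_m}^j\Big(f^m-\frac{f^m_m}{j+1}\Big)
\]
has order $\geq m+1$. In its component of order $k\geq m+1$, each bracket costs at most $k+2\leq2k$ by \eqref{bracket}. Since $r_m$ is nondecreasing,
\[
\|f^{m+1}_k\|\leq e^{-\ell_m}r_m(k)^k\sum_{j\geq0}\frac{(2k/m^2)^j}{j!}=e^{-\ell_m}\big(e^{2/m^2}r_m(k)\big)^k.
\]
For $l\leq k$ we have $B(l,m+1)\geq B(l,m)+d_{m+1}/k$. Hence $r_{m+1}(k)^k\geq e^{d_{m+1}}(e^{2/m^2}r_m(k))^k$, which proves \eqref{induction} for $m+1$.

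By \eqref{twoscales}, $r_m(m)\leq A'm^t$ for some $A'$. Let $H^1:=\Id$ and
\[
H^{m+1}:=H^m\circ\exp Y_m=\sum_{j\geq0}\frac1{j!}\mathcal L_{Y_m}^jH^m,\qquad\text{where }\mathcal L_YH=DH.Y.
\]
The same summation, with the first inequality of \eqref{bracket}, gives by induction $\|H^m_k\|\leq n(A'E_mk^t)^k$ for all $k\geq0$. The formal limit $H$ of $H^m$ is thus $t$-Gevrey, and $H^*X=S$.
\end{proof}

To check \eqref{twoscales}, we show that $\ell_j$ has few large jumps.

\begin{lemm}\label{jumps}
There is a constant $C$ with the following property. For every $m\geq2$ there is a set $J\subset\{1,\dots,m\}$ with at most $\kappa$ elements such that $\sum_{j\leq m,\,j\notin J}d_j\leq C\ln m$.
\end{lemm}

\begin{proof}
Identify the group $\sum\Z\lambda_i$ with $\Z^d$, and extend its inclusion in $\C$ to an $\R$-linear map $\pi:\R^d\to\C$. Then $\dim\ker\pi=\kappa$. A divisor of order $\leq m$ is $\pi(P)$ for some $P\in\Z^d$ with $|P|\leq C_0m$.

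We claim that for $D$ large, independent of $m$, there are no nonzero divisors $\ep_i=\pi(P_i)$, $1\leq i\leq\kappa+1$, of order $\leq m$ such that
\[
|\ep_1|\leq m^{-D},\qquad|\ep_{i+1}|\leq m^{-D}|\ep_i|.
\]
Otherwise each $P_i$ is at distance $O(m^{-D})$ from $\ker\pi$. The integral multivector $P_1\wedge\dots\wedge P_{\kappa+1}$ then has norm $O(m^{\kappa-D})$, so it vanishes when $D$ is large. By Cramer's rule there is a nontrivial relation $\sum c_i\ep_i=0$ with integers $|c_i|\leq C_1m^\kappa$. If $c_i$ is its first nonzero coefficient, we get $|\ep_i|\leq\kappa C_1m^{\kappa-D}|\ep_i|$. This is false for $D$ large, and the claim follows.

Set $j_0:=0$ and $\Omega_0:=1$. Let $j_{i+1}$ be the least $j\leq m$ such that $\Omega_j\geq m^D\Omega_{j_i}$, as long as there is one. By the claim, $J:=\{j_1,j_2,\dots\}$ has at most $\kappa$ elements. The increments of $\ln\Omega_j$ at the other indices add up to at most $(\kappa+1)D\ln m$. Those of $\ln j^2$ add up to at most $2\ln m$.
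\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
1. Condition $(\bar\omega_\delta)$ gives $d_j/j\leq\ell_j/j\leq\delta\ln j+O(1)$. By Lemma \ref{jumps} there is $C_1$ such that
\begin{equation}\label{window}
B(l,m)\leq\kappa\delta\ln m+C_1\qquad\text{whenever }m\geq2,\ l\geq\ln m.
\end{equation}
Write $m':=\lceil\ln m\rceil$. Since $s>0$, there is $m_0\geq2$ such that $m'<m$ and $\kappa\delta\ln m'+C_1\leq s\ln(m/m')$ for $m>m_0$. Choose $C_2\geq C_1$ such that
\begin{equation}\label{margin}
B(l,m)\leq\kappa\delta\ln m+s\ln(m/l)+C_2\qquad(1\leq l\leq m)
\end{equation}
for $m\leq m_0$. We prove \eqref{margin} for $m>m_0$ by induction. If $l\geq m'$, it follows from \eqref{window}. If $l<m'$, then
\[
B(l,m)\leq B(l,m')+B(m',m)\leq\big(\kappa\delta\ln m'+s\ln(m'/l)+C_2\big)+\big(\kappa\delta\ln m+C_1\big),
\]
and we conclude by the choice of $m_0$. Proposition \ref{lie} now applies with $t=s+\kappa\delta$.

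2. We use the classical choice of signs of Cremer. There are monomial fields $V_j$ of strictly increasing orders $m_j$ whose weights satisfy
\begin{equation}\label{bad}
0<|\ep_j|\leq j^{-m_j}m_j^{-\delta m_j}.
\end{equation}
After extraction, the $\ep_j$ lie in one closed quadrant of $\C$. The additive semigroup $\Sigma$ which they generate then avoids $0$. Let $f=\sum\pm m_j^{sm_j}V_j$.

Weights add under substitution. Therefore $[S,h]=f\circ(\Id+h)$ is solved, order by order, by a series $h$ whose weights all lie in $\Sigma$. At order $m_j$, the right-hand side is $\pm m_j^{sm_j}V_j$ plus terms depending only on the earlier signs. We can thus choose the signs so that $\|h_{m_j}\|\geq m_j^{sm_j}/|\ep_j|$. Then $H=\Id+h$ is not $(s+\delta)$-Gevrey.

Any other solution of $\tilde H^*(S+f)=S$ is $\tilde H=H\circ G=G+h\circ G$, where $G$ has only resonant monomials. The weights of $h\circ G$ lie in $\Sigma$, so $G$ is the resonant part of $\tilde H$. If $\tilde H$ were $(s+\delta)$-Gevrey, so would be $G$ and $H=\tilde H\circ G^{-1}$.
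\end{proof}

To our knowledge, the index in the next proposition is due to Wu \cite{Wu16}. We include a short proof, by truncation as in \cite{IL05}.

\begin{prop}\label{formalnf}
Let $\tau,p$ be as in Theorem \ref{nf}, let $s\geq0$ and $t:=\max(s,(\tau+1)/p)$. For every real formal $s$-Gevrey perturbation $X$ of $S$, there is a real $t$-Gevrey formal diffeomorphism $H$ such that $H^*X$ is a normal form.
\end{prop}

\begin{proof}
After a polynomial change of coordinates, $X=S+f$ with $f$ of order $\geq p$ and $\|f_j\|\leq(Aj^s)^j$. For a field $v$ of order $\geq p$, let $g$ be its resonant part, and let $h$ be the solution of $[S,h]=v-g$ without resonant terms. Equation \eqref{conj} reads
\[
v=\mathcal T(v):=f\circ(\Id+h)-Dh.g.
\]
Since $\mathcal T(v)_k$ involves only the $v_j$ with $j<k$, the iterates $\mathcal T^i(0)$ converge formally to a real solution.

Fix $k\geq p$. Put $r:=\eta k^{-t}$ and $|v|_*:=\sum_{j\leq k}\|v_j\|r^j$. If $|h|_*\leq1$ and $\eta$ is small, then
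\[
|f\circ(\Id+h)|_*\leq\sum_{j=p}^k(n+1)^{j+1}(Aj^sr)^j\leq r^p\sum_{j\geq p}(n+1)^{j+1}A^jj^{sp}\eta^{j-p}\leq C_1r^p,
\]
with $C_1$ independent of $k$ and $\eta$. Suppose that $|v|_*\leq2C_1r^p$. Since $tp\geq\tau+1$, we get $|h|_*\leq2C_1\Omega_kr^p\leq1/(4k)$ for $\eta$ small, independently of $k$. Then $|Dh.g|_*\leq(k+1)|h|_*|g|_*\leq C_1r^p$, so $|\mathcal T(v)|_*\leq2C_1r^p$. These bounds pass to the solution and give $\|h_k\|\leq r^{-k}=\eta^{-k}k^{tk}$.
\end{proof}

\subsection{Proof of the main theorems \ref{lin} and \ref{nf}}

We return to real coordinates, with $S$ hyperbolic. Write $x=x^++x^-$ along the unstable and stable subspaces $E^+$ and $E^-$. Let $|x|$ be a Euclidean norm for which $S$ is a normal matrix. Consider the closed cones
\[
\cC^-:=\{|x^+|\leq2|x^-|\},\qquad\cC^+:=\{|x^-|\leq2|x^+|\}.
\]
Fix $t>0$ and set
\[
\theta:=\varrho-1,\qquad\Lambda_k(x):=k^t+k^{\varrho t}|x|^\theta,
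\]
with the convention $0^0=1$.

\begin{defi}
Let $\cA$ be the space of germs of vector fields $V$ such that, for some $C$,
\[
\|V\|_{k,x}\leq C^{k+1}\Lambda_k(x)^k
\]
for all $k\geq0$ and all $x$ near $0$. Let $\cF^\pm$ be the space of germs supported in $\cC^\pm$ such that, for some $C,c>0$,
\[
\|V\|_{k,x}\leq C^{k+1}\Lambda_k(x)^k\exp\big(-c|x|^{-1/t}\big).
\]
We put $\cF:=\cF^-+\cF^+\subset\cA$.
\end{defi}

Every $(1+t)$-Gevrey germ is in $\cA$, and every element of $\cA$ is $(1+\varrho t)$-Gevrey. The following theorem is proved in Section \ref{cohom}.

\begin{theo}\label{main}
Let $X_0,X_1\in\cA$ be perturbations of $S$, and let $X_\sigma:=(1-\sigma)X_0+\sigma X_1$ for $\sigma\in[0,1]$.
\begin{enumerate}
\item Every flat $(1+t)$-Gevrey vector field belongs to $\cF$.
\item For $R\in\cF$, the equation $[X_\sigma,Z_\sigma]=R$ has a solution $Z_\sigma\in\cF$. The neighborhood and the constants do not depend on $\sigma$, and all $x$-derivatives of $Z_\sigma$ are continuous in $(\sigma,x)$.
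\item Suppose that $X_0,X_1,R$ are $(1+t)$-Gevrey. Then $Z_\sigma$ can be taken uniformly $(1+t)$-Gevrey near every $(\sigma,x)$ such that $x$ is outside the local stable and unstable manifolds of $X_\sigma$.
\end{enumerate}
\end{theo}

\begin{coro}\label{flatconj}
Let $X_0,X_1\in\cA$ be perturbations of $S$ with $X_1-X_0\in\cF$. There is a $(1+\varrho t)$-Gevrey diffeomorphism $\Psi$, with $\Psi-\Id$ flat, such that $\Psi^*X_1=X_0$.

This applies to any two $(1+t)$-Gevrey perturbations with the same Taylor series. In that case $\Psi$ is $(1+t)$-Gevrey outside the local stable and unstable manifolds of $X_0$.
\end{coro}

\begin{proof}
Take $R=X_1-X_0$ and solve $\partial_\sigma\Psi_\sigma=Z_\sigma\circ\Psi_\sigma$, $\Psi_0=\Id$. Since $Z_\sigma$ is uniformly flat, $\Psi_\sigma$ is defined near $0$ for $\sigma\in[0,1]$, and $\Psi_\sigma-\Id$ is flat. It is $(1+\varrho t)$-Gevrey by Theorem \ref{komatsu}. Moreover,
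\[
\partial_\sigma(\Psi_\sigma^*X_\sigma)=\Psi_\sigma^*\big([Z_\sigma,X_\sigma]+R\big)=0,
\]
so we take $\Psi=\Psi_1$. The map $\Psi_\sigma$ sends the invariant manifolds of $X_0$ onto those of $X_\sigma$. The last assertion thus follows from part 3, by Theorem \ref{komatsu} applied along the path $\sigma\mapsto\Psi_\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $X$ be the perturbation and let $t=\gamma-1$. Theorem \ref{formal}, with $s=\alpha-1$, gives a real $t$-Gevrey formal linearization. By Theorem \ref{bruna}, it is the Taylor series of a $\gamma$-Gevrey diffeomorphism $H$. Then $H^*X$ is $\gamma$-Gevrey and $H^*X-S$ is flat. Corollary \ref{flatconj} gives $\Psi$ with $(H\circ\Psi)^*X=S$. The map $H\circ\Psi$ and its inverse have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
Let $t=\max(\alpha-1,(\tau+1)/p)$. By Proposition \ref{formalnf} and Theorem \ref{bruna}, there is a $(1+t)$-Gevrey diffeomorphism $H$ such that the Taylor series of $Y:=H^*X$ is a normal form. The field $[S,Y]$ is flat and $(1+t)$-Gevrey. Theorem \ref{main}, with $X_0=X_1=S$, gives $U\in\cF$ such that $[S,U]=-[S,Y]$.

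Then $N:=Y+U$ is a normal form. It belongs to $\cA$, so it is $\beta$-Gevrey. Since $Y-N\in\cF$, Corollary \ref{flatconj} applies with the same $t$, and conjugates $Y$ to $N$ by a $\beta$-Gevrey diffeomorphism.
\end{proof}

\begin{rem}
In our notation, the hypothesis $(\omega_{\alpha+\delta,\alpha})$ of \cite[Theorem 1.7]{Sto13} reads
\[
2\sum_{p=0}^k2^{-p}\ln\Omega_{2^{p+1}-1}\leq\delta k\ln2+O(1).
\]
It implies $B(l,m)\leq\sum_{2^p\leq m}2^{-p}\ell_{2^{p+1}-1}\leq\frac\delta2\ln m+O(1)$. Under that hypothesis, Proposition \ref{lie} and the proof above give the conclusion of Theorem \ref{lin} with $\gamma=\alpha+\delta/2$, for every $\alpha\geq1$ such that $\gamma>1$.
\end{rem}

\section{Cohomological equations with flat Gevrey data}\label{cohom}

In this section we prove Theorem \ref{main}. Constants never depend on $\sigma$, $k$, $x$ or the time $u$.

\subsection{Case of data supported in the stable cone}

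\begin{prop}\label{cone}
Part 2 of Theorem \ref{main} holds for $R\in\cF^-$, with $Z_\sigma\in\cF^-$.
\end{prop}

\begin{proof}
If $E^-=0$, then $R=0$. Otherwise, let $b>0$ be the least modulus of a negative $\re\lambda_i$, and put
\[
a':=\max_i\re\lambda_i,\qquad a:=\theta b.
\]
For a saddle as well as for a sink, $a\geq\max(a',0)$ and $2a>a'$.

Multiply $X_0-S$, $X_1-S$ and $R$ by a $(1+t)$-Gevrey cut-off function which equals $1$ near $0$ and has small support. By Leibniz's rule, and since $\Lambda_k$ increases with $k$, the bounds defining $\cA$ and $\cF^-$ now hold on all of $\R^n$. Write $X=X_\sigma=S+g$. Then
\[
|g(x)|\leq\min(\eta|x|,C|x|^2),\qquad |Dg(x)|\leq C|x|,
\]
where $\eta$ is as small as we wish. Let $\phi_u$ be the flow of $X$, which is complete, and write $x_u:=\phi_u(x)$. We shall prove that for $|x|\leq1$, $u\geq0$ and $k\geq0$,
\begin{equation}\label{key}
\|\phi_u^*R\|_{k,x}\leq C_2^{k+1}\Lambda_k(x)^k\exp\big(-c'|x|^{-1/t}\big)\exp\big(C'u-c'e^{bu/t}\big).
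\end{equation}
The left-hand side vanishes if $x=0$ or $x_u\notin\cC^-$. So we assume that $x\neq0$ and $x_u\in\cC^-$.

\medskip\noindent{\it The orbit.} For $\eta$ small, the function $|x^+|^2-4|x^-|^2$ is nondecreasing along the flow. Hence $x_v\in\cC^-$ for $0\leq v\leq u$. In that cone $|x_v|\leq3|x_v^-|$, so
\[
\frac d{dv}\ln|x_v^-|\leq-b+3\min(\eta,C|x_v|).
\]
With $3\eta\leq b/2$, this first gives $|x_v|\leq3e^{-bv/2}$, whence $\int_0^u|x_v|\,dv\leq6/b$. Let $U(v,v')$ be the resolvent of $\dot\xi=DX(x_v)\xi$. The same inequality and Gronwall's lemma now give $M\geq1$ such that
\begin{equation}\label{rates}
|x_v|\leq Me^{-bv}|x|,\qquad\|U(v,v')\|\leq Me^{a'(v-v')}\qquad(0\leq v'\leq v\leq u).
\end{equation}

\medskip\noindent{\it A norm on jets.} Fix $k\geq1$, and set
\[
W:=k^te^{au}+k^{\varrho t}|x|^\theta,\qquad r:=\ep_1/W,
\]
where $\ep_1>0$ is a small constant. By \eqref{rates} and $a=\theta b$,
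\begin{equation}\label{radius}
e^{av}r\leq\ep_1,\qquad e^{av}r\,\Lambda_k(x_v)\leq M^\theta\ep_1\qquad(0\leq v\leq u).
\end{equation}
We compute with series in $\xi\in\R^n$ modulo terms of degree $>k$. If $P^{(j)}$ is the part of degree $j$ of $P$, we put $|P|_*:=\sum_{j\leq k}\|P^{(j)}\|r^j$. This norm is submultiplicative.

Let $|y|\leq M$, and let $\Xi$ be a jet without constant term such that $|\Xi|_*\Lambda_k(y)\leq\ep_0$. We have $\Lambda_j(y)\leq(1+M^\theta)j^{\varrho t}$ for all $j$, and $\Lambda_{j+1}(y)\leq2^{\varrho t}\Lambda_k(y)$ for $j\leq k$. If $\ep_0$ is a small enough constant, substitution in the Taylor series at $y$ therefore gives
\begin{align}
|X(y+\Xi)-X(y)-DX(y)\Xi|_*&\leq|\Xi|_*^2\sum_{j\geq2}C^{j+1}\Lambda_j(y)^2\ep_0^{j-2}\leq C'|\Xi|_*^2,\label{c1}\\
|DX(y+\Xi)|_*&\leq\sum_{j\geq0}(j+1)C^{j+2}\Lambda_{j+1}(y)(2^{\varrho t}\ep_0)^j\leq C',\label{c2}\\
|R(y+\Xi)|_*&\leq2C\exp\big(-c|y|^{-1/t}\big).\label{c3}
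\end{align}

\medskip\noindent{\it The jets of the flow.} Let $\Xi_v$ be the $k$-jet of $\xi\mapsto\phi_v(x+\xi)-x_v$. Then $|\Xi_0|_*=nr$ and $\dot\Xi_v=X(x_v+\Xi_v)-X(x_v)$. We claim that
\begin{equation}\label{boot}
|\Xi_v|_*\leq2nMe^{av}r\qquad(0\leq v\leq u).
\end{equation}
Take $2nM^{1+\theta}\ep_1\leq\ep_0$. As long as \eqref{boot} holds, \eqref{radius} allows us to use \eqref{c1} at $y=x_v$. Variation of constants then gives
\begin{align*}
|\Xi_v|_*&\leq nMe^{av}r+MC'\int_0^ve^{a'(v-v')}\big(2nMe^{av'}r\big)^2dv'\\
&\leq nMe^{av}r\Big(1+\frac{4nM^2C'\ep_1}{2a-a'}\Big).
\end{align*}
For $\ep_1$ small, the last factor is at most $3/2$. The claim follows by continuity.

The $k$-jet $J_v$ of $D\phi_v(x+\xi)^{-1}$ solves $\dot J_v=-J_v\,DX(x_v+\Xi_v)$. Hence $|J_u|_*\leq ne^{C'u}$ by \eqref{c2}.

\medskip\noindent{\it Conclusion.} The $k$-jet of $\phi_u^*R$ at $x$ is $J_uR(x_u+\Xi_u)$. Put $z:=(e^{bu}/|x|)^{1/t}$ and $3c':=cM^{-1/t}$. By \eqref{c3} and \eqref{rates}, this jet has norm at most $2nCe^{C'u-3c'z}$. Therefore
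\[
\|\phi_u^*R\|_{k,x}\leq2nC\,(W/\ep_1)^k\,e^{C'u-3c'z}.
\]
Looking at the constant term of the jet, we see that this also holds for $k=0$. Now $e^{au}=|x|^\theta z^{\theta t}$ and $z^{\theta tk}e^{-c'z}\leq(\theta tk/c')^{\theta tk}$. Since $t+\theta t=\varrho t$, we get
\[
W^ke^{-c'z}\leq C_1^k\Lambda_k(x)^k.
\]
Finally $2z\geq e^{bu/t}+|x|^{-1/t}$, and \eqref{key} follows.

By \eqref{key}, the integral
\begin{equation}\label{integral}
Z_\sigma:=-\int_0^\infty\phi_u^*R\,du
\end{equation}
converges uniformly in $(\sigma,x)$, with all its $x$-derivatives, and satisfies the bounds of $\cF^-$. It vanishes outside $\cC^-$, because no forward orbit enters $\cC^-$ from outside. Since $[X,\phi_u^*R]=\frac d{du}\phi_u^*R$, we have $[X_\sigma,Z_\sigma]=R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part 1 is contained in the next lemma. It is a version with cones of the splitting used in \cite{IY91,Sto13}.

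\begin{lemm}\label{split}
A flat $(1+t)$-Gevrey vector field $R$ is the sum of two $(1+t)$-Gevrey fields $R^-\in\cF^-$ and $R^+\in\cF^+$.
\end{lemm}

\begin{proof}
By Lemma \ref{flat}, it suffices to find flat $(1+t)$-Gevrey fields $R^\pm$ with the right supports. This is trivial unless $S$ is a saddle. In a small closed ball, let
\[
K_-:=\{2|x^+|\leq|x^-|\},\qquad K_+:=\{2|x^-|\leq|x^+|\}.
\]
These closed cones meet only at $0$. So $|y|\leq C|x-y|$ whenever $x$ is in one of them and $y$ in the other. Define $F^Q:=\partial^QR$ on $K_-$ and $F^Q:=0$ on $K_+$.

We check the hypotheses of Theorem \ref{bruna} on $K_-\cup K_+$. The first is clear. For two points of the same cone, the second follows from Taylor's formula. For points $x,y$ in different cones, the remainder to be estimated is either $\partial^QR(y)$, or the corresponding Taylor remainder of $R$ minus $\partial^QR(y)$. Since $R$ is flat, Taylor's formula at the origin gives
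\[
|\partial^QR(y)|\leq C^{m+1}(m+1)!^{1+t}\frac{|y|^{m+1-|Q|}}{(m+1-|Q|)!}.
\]
As $|y|\leq C|x-y|$, this is the required bound.

Let $R^-$ be a real $(1+t)$-Gevrey extension of this jet, and let $R^+:=R-R^-$. Both are flat. The first vanishes on $K_+$ and the second on $K_-$, so $R^\pm$ is supported in $\cC^\pm$ near $0$.
\end{proof}

For part 2, write $R=R^-+R^+$. Apply Proposition \ref{cone} to $(X_\sigma,R^-)$ and to $(-X_\sigma,-R^+)$, and add the two solutions. Reversing time exchanges the cones and does not change $\varrho$.

For part 3, use the splitting of Lemma \ref{split}. Let $x$ be close to $0$ and outside the local stable manifold of $X_\sigma$. By \eqref{rates}, its forward orbit cannot remain in $\cC^-$. Thus $x_T\notin\cC^-$ for some $T$, and this persists for nearby $(\sigma,x)$. There, \eqref{integral} is an integral over $[0,T]$. It is uniformly $(1+t)$-Gevrey by Theorem \ref{komatsu}, with $\sigma$ as an additional variable. The same argument applies to $R^+$ and the unstable manifold. \qed

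\section{Proof of theorems \ref{sharp} and \ref{plane}}

The obstruction lies in the transverse derivatives of a conjugacy along the stable manifold. We shall see that they are almost completely determined by the vector field.

Let $S$ be a saddle. After renumbering, and reversing time if necessary, we may assume that
\[
\re\lambda_1=a>0,\qquad\re\lambda_2=-b<0,\qquad\varrho=1+a/b.
\]
Choose complex linear coordinates which diagonalize $S$ and are permuted by complex conjugation, those with a real eigenvalue being real. Let $z$ and $w$ be the coordinates attached to $\lambda_1$ and $\lambda_2$. Let $\Pi\subset E^-$ be the real line or plane on which all coordinates other than $w,\bar w$ vanish. It is parametrized by $w$, and the flow of $S$ on it is $w\mapsto e^{\lambda_2u}w$. In this section vector fields act on functions as derivations, and for a function $F$ we write
\[
F_k:=\frac1{k!}\,\partial_z^kF\big|_\Pi.
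\]

\begin{lemm}\label{eigen}
Let $P$ be smooth on a ball centered at $0$ in $\Pi$, with $SP=\nu P$. Then $P$ is a homogeneous polynomial of degree $d=-\re\nu/b$. It is zero if $d\notin\N$.
\end{lemm}

\begin{proof}
We have $P(e^{\lambda_2u}w)=e^{\nu u}P(w)$ for $u\geq0$. Each homogeneous Taylor component of $P$ satisfies the same identity. Comparing maxima on the sets $|w|=\mathrm{const}$ shows that it vanishes unless its degree is $d$. A Taylor remainder of degree $>d$ also satisfies the identity, and letting $u\to+\infty$ shows that it is zero.
\end{proof}

\begin{lemm}\label{jets}
Let $F$ be a real smooth function vanishing on $E^-$. Suppose that $X=S/(1+F)$ is formally linearizable and $\beta$-Gevrey conjugate to a normal form. Then, on a fixed punctured ball of $\Pi$, there are functions $f_k$, $k\geq1$, such that
\begin{equation}\label{transport}
(S+k\lambda_1)f_k=F_k,\qquad|f_k(w)|\leq C_w^k\,k^{(\beta-1)k}.
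\end{equation}
If $f_k^0$ is any solution of the same equation which is smooth at $0$, then $w^k(f_k-f^0_k)$ is a homogeneous polynomial of degree $\varrho k$. It is zero if $\varrho k\notin\N$.
\end{lemm}

\begin{proof}
Let $X=\Phi^*N$, with $\Phi$ $\beta$-Gevrey and $N$ a normal form. The Taylor series of $N$ is $S$: otherwise its first nonlinear term would be resonant and, by \eqref{conj}, in the image of $\ad_S$. So $N-S$ is flat. Since it commutes with $S$,
\[
(N-S)(x)=e^{-uS}(N-S)(e^{uS}x).
\]
Differentiate this identity at a point of $E^-$ and let $u\to+\infty$. We find that all derivatives of $N-S$ vanish on $E^-$. Thus $E^-$ is the stable manifold of both $X$ and $N$, and $\Phi$ preserves it.

The function $\zeta:=w\circ\Phi$ therefore satisfies $S\zeta=\lambda_2(1+F)\zeta$ to infinite order along $E^-$. By Lemma \ref{eigen}, $\zeta|_\Pi$ is linear, so $\zeta|_\Pi=w$. Hence
\[
f:=\lambda_2^{-1}\log(\zeta/w)
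\]
is defined and $\beta$-Gevrey near every small point of $\Pi\setminus\{0\}$, and $Sf=F$ to infinite order at such points. Since $\partial_z^kS=(S+k\lambda_1)\partial_z^k$, the functions $f_k$ satisfy \eqref{transport}.

Moreover $f_k$ is a polynomial of degree $\leq k$ in $\zeta_1/w,\dots,\zeta_k/w$, so $w^kf_k$ is smooth at $0$. Lemma \ref{eigen} applies to $w^k(f_k-f_k^0)$, with $\nu=k(\lambda_2-\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $s=\alpha-1$. By Theorem \ref{bruna}, there is a real $\alpha$-Gevrey function $\varphi$ of one variable with Taylor series $\sum_{k\geq1}k^{sk}\xi^k$. On $\Pi\setminus\{0\}$, set
\[
\vartheta(w):=\arg w+\frac{\im\lambda_2}b\ln|w|,\qquad\psi(w):=\big(1+\cos\vartheta(w)\big)\exp\big(-|w|^{-1/s}\big).
\]
The angle $\vartheta$ is constant on the orbits of $S$. If $\lambda_2$ is real, then $\psi$ is just $2\exp(-w^{-1/s})$ for $w>0$ and $0$ for $w<0$.

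In the real coordinates of $\Pi$, the function $\psi$ extends holomorphically to a polydisc of radius $c|w|$ around each $w\neq0$, where it is bounded by $C\exp(-c|w|^{-1/s})$. Cauchy's inequalities give
\[
\|\psi\|_{k,w}\leq C^{k+1}|w|^{-k}\exp\big(-c|w|^{-1/s}\big)\leq C_1^{k+1}k^{sk}.
\]
So $\psi$, extended by $0$ at the origin, is flat and $\alpha$-Gevrey. Let
\[
F:=\varphi(\re z)\,\psi(w),\qquad X:=S/(1+F).
\]
Then $R:=X-S$ is flat and $\alpha$-Gevrey, and $F$ vanishes on $E^-$. We have $F_k=c_k\psi$, where $c_k=k^{sk}$ if $\lambda_1$ is real and $c_k=2^{-k}k^{sk}$ otherwise.

Suppose that $X$ is $\beta$-Gevrey conjugate to a normal form, and let $f_k$ be given by Lemma \ref{jets}. Since $\psi$ is flat,
\[
f_k^0(w):=-c_k\int_0^\infty e^{k\lambda_1u}\psi(e^{\lambda_2u}w)\,du
\]
is a smooth solution of the equation in \eqref{transport}. By Lemma \ref{jets}, $|f_k-f_k^0|$ is an even function. Fix a small $w_0\neq0$ with $\vartheta(w_0)=0$. Then $\psi$ vanishes on the orbit of $-w_0$, so $f_k^0(-w_0)=0$. It follows that
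\begin{equation}\label{upper}
|f_k^0(w_0)|\leq|f_k(w_0)|+|f_k(-w_0)|\leq C^kk^{(\beta-1)k}.
\end{equation}

On the other hand, put $y_0:=|w_0|^{-1/s}$ and $\nu:=sk\lambda_1/b$. The substitution $y=y_0e^{bu/s}$ gives
\[
f_k^0(w_0)=-\frac{2sc_k}b\,y_0^{-\nu}\int_{y_0}^\infty y^{\nu-1}e^{-y}dy=-\frac{2sc_k}b\big(y_0^{-\nu}\Gamma(\nu)+O(1)\big).
\]
By Stirling's formula, $\ln|\Gamma(\nu)|=(sa/b)\,k\ln k+O(k)$. Hence $\ln|f_k^0(w_0)|=\varrho s\,k\ln k+O(k)$. Comparison with \eqref{upper} yields $\beta-1\geq\varrho s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
1. Here $\kappa=1$, so the condition is sufficient by Theorem \ref{lin}. Conversely, let $s=\alpha-1$ and write $\beta=1+\varrho(s+\delta)$. Theorem \ref{sharp} gives $\delta\geq0$.

Suppose that $(\bar\omega_\delta)$ fails. We have $S=az\partial_z-bw\partial_w$. There are positive integers $k_j,l_j$, with $k_j$ strictly increasing, such that $\ep_j:=k_ja-l_jb$ and $m_j:=k_j+l_j$ satisfy \eqref{bad} and $|\ep_j|\leq b/2$. Let $F$ be an $\alpha$-Gevrey function with Taylor series $\sum m_j^{sm_j}z^{k_j}w^{l_j}$. Subtracting $F(0,w)$, we may assume that it vanishes on $E^-$. As there are no resonances, Lemma \ref{jets} applies to $S/(1+F)$.

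We drop the index $j$ from $k,l,m,\ep$. Then $F_k=m^{sm}w^l+G$, where $G$ is flat. Taylor's formula gives $|G(w)|\leq C^mm^{sm}|w|^{l+1}$. Since $\varrho k$ is irrational, $f_k$ coincides with any smooth solution of its equation, so
\[
f_k(w)=\frac{m^{sm}}{\ep}\,w^l-\int_0^\infty e^{kau}G(e^{-bu}w)\,du.
\]
As $ka-(l+1)b\leq-b/2$, the integral is at most $2C^mm^{sm}/b$ in modulus. At a fixed small $w\neq0$ we obtain
\[
|f_k(w)|\geq m^{sm}\big((j|w|)^mm^{\delta m}-2C^m/b\big).
\]
But $\varrho k\leq m+1$, so \eqref{transport} gives $|f_k(w)|\leq C_1^mm^{(s+\delta)m}$. These bounds are incompatible for large $j$.

\medskip
2. Sufficiency is Theorem \ref{nf} with $\tau=0$ and $p=q+q'$, because $\varrho=(q+q')/\min(q,q')$. By Theorem \ref{sharp}, it remains to find an analytic perturbation which requires $\beta\geq1+1/\min(q,q')$. We may assume that $S=q'z\partial_z-qw\partial_w$ with $q\leq q'$. Set
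\[
y:=z^qw^{q'},\qquad N:=S+yz\partial_z,\qquad X:=N/(1+z^2).
\]
The field $N$ is a normal form. The equation $Nf=z^2$ has the formal solution $f=z^2\sum_{j\geq0}e_jy^j$, where
\[
2q'e_0=1,\qquad2q'e_{j+1}=-(2+qj)e_j.
\]
Thus $|e_j|\geq j!/(2q')^{j+1}$.

Let $H(x)$ be the formal flow of $N$, starting at $x$ and evaluated at time $f(x)$. For every field $V$ commuting with $N$,
\[
DH.V=V\circ H+(Vf)\,N\circ H.
\]
Taking $V=N$ gives $H^*N=X$. Taking $V=S$ then gives $H^*S=S-2q'fX$.

Suppose that $X=\Phi^*N'$, with $N'$ a normal form and $\Phi$ $\beta$-Gevrey. Then $T:=\Phi^*S$ is $\beta$-Gevrey and commutes with $X$. Its Taylor series is $H^*S$, since both are the semisimple part of $X$ acting on each space of jets at $0$.

Expand $T\sim\sum z^kT_k(w)$ along $z=0$. The field $X-S$ is divisible by $z^2$, and its Taylor coefficients in $z$ are polynomials in $w$. So the coefficient of $z^k$ on the right of $[S,T]=-[X-S,T]$ involves only $T_0,\dots,T_{k-1}$. If these are polynomials, each component $P$ of $T_k$ solves an equation $SP-\nu P=\text{polynomial}$. A derivative of high order of $P$ then satisfies the hypothesis of Lemma \ref{eigen}, so $P$ is a polynomial. By induction all the $T_k$ are polynomials, and they can be read off from $H^*S$.

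In particular, the coefficient of $z^{2+qj}$ in the $\beta$-Gevrey function $(1+z^2)(Tw-Sw)$ is $2qq'e_jw^{1+q'j}$. At a fixed small $w\neq0$, this gives $j!\leq C^jj^{(\beta-1)qj}$ for all $j\geq1$. Hence $\beta-1\geq1/q$.
\end{proof}

\appendix
\section{Gevrey functions}\label{app}

Smooth $\alpha$-Gevrey maps are stable under sums, products, derivation, composition and local inversion \cite{Rod93,Kom79}. The same holds for formal Gevrey series. For $\alpha>1$ there are $\alpha$-Gevrey cut-off functions.

\begin{theo}[Bruna \cite{Bru80}]\label{bruna}
Let $\alpha>1$, and let $(F^Q)_{Q\in\N^n}$ be continuous functions on a compact set $K\subset\R^n$. Assume that for some $C$, all $x,y\in K$ and all $|Q|\leq m$, we have $|F^Q(x)|\leq C^{|Q|+1}|Q|!^\alpha$ and
\[
\Big|F^Q(y)-\sum_{|P|\leq m-|Q|}F^{Q+P}(x)\frac{(y-x)^P}{P!}\Big|\leq C^{m+1}(m+1)!^\alpha\frac{|x-y|^{m+1-|Q|}}{(m+1-|Q|)!}.
\]
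Then there is an $\alpha$-Gevrey function $f$ on $\R^n$ with $\partial^Qf=F^Q$ on $K$ for all $Q$. In particular, every $(\alpha-1)$-Gevrey series is the Taylor series of an $\alpha$-Gevrey function.
\end{theo}

\begin{theo}[Komatsu \cite{Kom80}]\label{komatsu}
Let $Z_\sigma(x)$ be a time-dependent vector field whose $x$-derivatives are all continuous in $(\sigma,x)$. Consider a trajectory defined on a {\bf compact} time interval. Assume that $Z_\sigma$ is $\alpha$-Gevrey in $x$, uniformly near the graph of this trajectory. Then the flow is $\alpha$-Gevrey near the initial point, uniformly on that interval.
\end{theo}

The last lemma is classical.

\begin{lemm}\label{flat}
If $t>0$ and $R$ is flat and $(1+t)$-Gevrey, then $\|R\|_{k,x}\leq C^{k+1}k^{tk}\exp(-c|x|^{-1/t})$ near $0$, for some $C,c>0$ and all $k\geq0$.
\end{lemm}

\begin{proof}
Apply Taylor's formula at $0$ to the derivatives of order $k$, and use $(k+j)!\leq2^{k+j}k!\,j!$. This gives $\|R\|_{k,x}\leq C_0^{k+1}k^{tk}(C_0j^t|x|)^j$ for every $j\geq0$. Take $j=\lfloor(eC_0|x|)^{-1/t}\rfloor$.
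\end{proof}

\end{document}
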